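\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\car}{\mathcal R}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\bq}{\mathbf q}
\newcommand{\gs}{\sigma}
\newcommand{\Lk}{\operatorname{Lk}}

\begin{document}

\title{The weighted $L^2$-cohomology of a random right-angled Coxeter group is concentrated in one degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be the right-angled Coxeter group of the random graph $G(n,p)$, where $n^{-1/k}\ll p\ll n^{-1/(k+1)}$. We compute all weighted $L^2$-Betti numbers of $W$, for all weights $q>0$. With probability tending to $1$, the cohomology is concentrated in a single degree for every $q$, and this degree climbs from $0$ to $k+1$, changing exactly at the poles of the growth series. We also show that the $L^2$-cohomology of a random graph product of arbitrary nontrivial finite groups is concentrated in degree $k+1$.

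\smallskip
\noindent\textbf{AMS classification numbers.} Primary: 20F55, 20F65, 20J06, 05C80. Secondary: 05E45, 46L10.
\end{abstract}

\section*{Introduction}

Let $G$ be a simplicial graph on $[n]=\{1,\dots,n\}$. Its cliques form the \emph{flag complex} $X=X(G)$. The \emph{right-angled Coxeter group} $W=W_G$ is generated by one involution for each vertex, and two generators commute when their vertices are adjacent. If the groups of order $2$ are replaced by groups $\Gamma_1,\dots,\Gamma_n$, the result is the \emph{graph product} $\cg$.

For each real number $q>0$, Dymara \cite{dym} defined \emph{weighted $L^2$-Betti numbers} $L^2_qb_i(W)$. Davis, Dymara, Januszkiewicz and Okun \cite{ddjo} developed the theory, allowing one weight for each generator. For $q=1$ these are the $L^2$-Betti numbers of $W$. When $q$ is an integer, they are those of the graph product of groups of order $q+1$. Their alternating sum is
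\[
\chi(q)=1/W(q),
\]
where $W(q)$ is the growth series, regarded as a rational function.

If $r$ is the radius of convergence of $W(q)$, then the individual Betti numbers are computed in \cite{ddjo} for $q\le r$ and for $q\ge 1/r$. The intermediate range, which contains $q=1$, is much harder. Most of the work on it concerns the case where $X$ is a sphere, because of the Singer Conjecture (see \cite{do,ddjo} and the recent preprint \cite{singer}). For spheres of dimension $1$ and $2$ the answer is as simple as possible: the cohomology is concentrated in one degree, which changes at the zeros of $\chi$. This picture is false in general, even for spheres \cite[\S17]{ddjo}. We show that it is true for random groups, of any dimension.

As usual, $G(n,p)$ is the random graph on $[n]$ whose edges appear independently with probability $p=p(n)$. A property holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. Following \cite{dk}, $a\ll b$ means that $a/b=o(n^{-\varepsilon})$ for some $\varepsilon>0$. We fix an integer $k\ge1$ and assume
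\begin{equation}\label{e:range}
n^{-1/k}\ll p\ll n^{-1/(k+1)}.
\end{equation}

Random graph products were introduced by Charney and Farber \cite{cf}. Under \eqref{e:range}, Kahle \cite{k1,k2} proved that the reduced rational homology of $X$ is w.h.p.\ concentrated in degree $k$. Davis and Kahle \cite{dk} went on to show that a random graph product of finite groups is a rational duality group of dimension $k+1$. They also showed that its $L^2$-cohomology is concentrated in degree $k+1$, provided that $\sum_v|\Gamma_v|^{-1}<1$ \cite[Thm.~3.3\,(4)]{dk}. This hypothesis keeps the weights out of the intermediate range, which for a random graph runs from about $1/n$ to about $n$. It excludes every constant sequence of groups, and in particular it excludes $W$ itself.

In \S\ref{s:weighted} we describe the weighted chain complex and prove an orthogonality relation along walls, valid for every $G$. In \S\ref{s:flag} we collect the properties of random flag complexes which we need. The computations are made in \S\ref{s:random}. Here is the main one.

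\begin{Theorem}\textup{(cf.~Theorem~\ref{t:main}).}
Assume \eqref{e:range}. Then w.h.p.\ $\chi$ has exactly $k+1$ positive zeros $r_1<\dots<r_{k+1}$, and $r_j\sim j/(np^{j-1})$. Put $r_0=0$ and $r_{k+2}=\infty$. For every $q$ with $r_j<q<r_{j+1}$,
\[
L^2_qb_i(W)=\begin{cases}(-1)^j\chi(q),&\text{if } i=j;\\ 0,&\text{if } i\ne j.\end{cases}
\]
At $q=r_1,\dots,r_{k+1}$ all weighted $L^2$-Betti numbers vanish.
\end{Theorem}

For weights which are at least $1$ there is a simpler argument, and the weights need not be equal. It removes the summability hypothesis from the theorem of Davis and Kahle.

\begin{Theorem}\textup{(cf.~Theorem~\ref{t:finite}).}
Assume \eqref{e:range}. Then w.h.p., for every choice of nontrivial finite groups $\Gamma_1,\dots,\Gamma_n$, we have $L^2b_i(\cg)\ne0$ if and only if $i=k+1$.
\end{Theorem}

The proof of the first theorem has two parts. Norm estimates show that two degrees can be nonzero together only when $q$ is in a short interval about some $r_j$. Since the graph is only approximately regular, these estimates do not shrink the interval to a point. Inside the interval, however, they are nearly equalities, and this makes the squared coefficients of a harmonic chain nearly stationary for a random walk. Using the walk, we find a wall on which a harmonic chain of the lower degree is essentially supported on one cube, and another wall on which a harmonic chain of the upper degree is large on the corresponding cube. This contradicts the orthogonality relation, which is exact.

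Our results are confined to $L^2$-cohomology. We do not address the question of integral duality raised in \cite{dk}.

\section{Weighted $L^2$-cohomology}\label{s:weighted}

In this section $G$ is an arbitrary graph on $[n]$. Coefficients are real.

\subsection{The Davis complex}\label{ss:davis}

A simplex is identified with its vertex set. Let $X_j$ be the set of simplices with $j$ \emph{vertices}, so that $X_0=\{\emptyset\}$, and let $\omega$ be the largest size of a simplex. We abbreviate $\gs\cup\{v\}$ and $\gs\setminus\{v\}$ to $\gs+v$ and $\gs-v$. For $v\in\gs$, put $[\gs:v]=(-1)^{|\{u\in\gs\,:\,u<v\}|}$. For $S\subseteq[n]$, let $N(S)$ be the set of vertices adjacent to every element of $S$. Thus $N(S)\cap S=\emptyset$ and $N(\emptyset)=[n]$.

Identify $[n]$ with the generating set of $W$, and let $\ell$ be word length. The \emph{descent set} $D(w)=\{v\mid \ell(vw)<\ell(w)\}$ is a simplex of $X$, and
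\begin{equation}\label{e:descent}
D(vw)=\{v\}\cup(D(w)\cap N(v))\qquad\text{if } v\notin D(w).
\end{equation}
The Davis complex $\Sigma$ has one cube for each coset $W_\gs w$, where $\gs\in X$ and $W_\gs=\langle\gs\rangle$ (see \cite{dbook}). The group acts on the right. We label a cube by $(\gs,w)$, where $w$ is its shortest vertex. So the $j$-cubes are the pairs with $\gs\in X_j$ and $\gs\cap D(w)=\emptyset$. The longest vertex of a cube is its \emph{top}.

The cube $(\gs,w)$ has \emph{far faces} $(\gs-v,vw)$ and \emph{near faces} $(\gs-v,w)$, for $v\in\gs$. The cellular boundary is $A-B$, where
\[
A(\gs,w)=\sum_{v\in\gs}[\gs:v]\,(\gs-v,vw),\qquad
B(\gs,w)=\sum_{v\in\gs}[\gs:v]\,(\gs-v,w).
\]
Unless we say otherwise, a \emph{chain} is a square summable function on cubes. Norms and adjoints refer to the unweighted inner product.

A cube has the same top as its far faces. The cubes with top $x$ correspond to the subsets of $D(x)$, and on their span $A$ is the augmented boundary operator of the simplex $D(x)$. Hence
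\begin{equation}\label{e:A}
A^*A+AA^*=|D(x)|\quad\text{on the cubes with top }x.
\end{equation}
In particular, $\|A\|^2\le\omega$.

Call a cube \emph{far} if it is a far face of some cube. For $(\gs,w)$ this means that $D(w)\cap N(\gs)\ne\emptyset$. Every chain in the image of $A$ is supported on far cubes. A $j$-cube which is not far is the only $j$-cube with its top. Therefore distinct $j$-cubes which are not far have no far face in common.

\subsection{Weighted $L^2$-Betti numbers}\label{ss:betti}

Let $\bq=(q_v)$ be an $n$-tuple of positive numbers, and let $q_w$ be the product of the $q_v$ over the letters of a reduced word for $w$. The weighted $L^2$-cohomology of $W$ is the reduced cohomology of the complex of cellular cochains $g$ with $\sum g(\gs,w)^2q_w<\infty$. Its von Neumann dimension in degree $i$ is $L^2_\bq b_i(W)$. We need the following facts from \cite[\S\S7, 8, 13]{ddjo} (see also \cite[Ch.~20]{dbook}). Put $t_v=q_v/(1+q_v)$ and $t_\gs=\prod_{v\in\gs}t_v$.
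\begin{enumerate}[(a)]
\item $L^2_\bq b_i(W)\ge0$, with equality if and only if the reduced cohomology vanishes in degree $i$.
\item The Euler characteristic is
\begin{equation}\label{e:euler}
\sum_i(-1)^iL^2_\bq b_i(W)=\frac1{W(\bq)}=\sum_{\gs\in X}(-1)^{|\gs|}t_\gs.
\end{equation}
\item If $\Gamma_v$ is finite of order $q_v+1$, then $L^2b_i(\cg)=L^2_\bq b_i(W)$.
\end{enumerate}

Multiplication by $q_w^{1/2}$ identifies weighted cochains with chains in our sense. The adjoint of the coboundary then becomes
\begin{equation}\label{e:boundary}
\partial_\bq(\gs,w)=\sum_{v\in\gs}[\gs:v]\bigl(q_v^{-1/2}(\gs-v,vw)-(\gs-v,w)\bigr).
\end{equation}
When all the weights are equal to $q$, the reduced cohomology in degree $i$ is therefore isomorphic to the space $\ch_i(q)$ of \emph{harmonic} $i$-chains, that is, the solutions of
\begin{equation}\label{e:harmonic}
Af=\sqrt q\,Bf,\qquad A^*f=\sqrt q\,B^*f.
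\end{equation}

\subsection{A complex of projections}\label{ss:proj}

Let $H=\ell^2(W)$, with standard basis $(e_w)$. For $v\notin D(w)$, put
\[
V_ve_w=\sqrt{1-t_v}\,e_{vw}-\sqrt{t_v}\,e_w.
\]
For fixed $v$ these vectors are orthonormal. Let $P_v$ be the orthogonal projection onto their closed span. If $u$ and $v$ are adjacent, then $P_u$ and $P_v$ commute. For $\gs\in X$, write $P_\gs$ and $V_\gs$ for the products over $v\in\gs$. The vectors $V_\gs e_w$ with $D(w)\cap\gs=\emptyset$ form an orthonormal basis of $P_\gs H$.

It follows that $(\gs,w)\mapsto t_\gs^{-1/2}V_\gs e_w$ is a bounded isomorphism from the complex \eqref{e:boundary} to the complex
\[
C_j=\bigoplus_{\gs\in X_j}P_\gs H,
\]
whose boundary is the sum of the inclusions $P_\gs H\to P_{\gs-v}H$, with signs $[\gs:v]$.

\begin{lemma}\label{l:top}
If $\widetilde H_{j-1}(\Lk\tau;\rr)=0$ for all $\tau\in X$, including $\tau=\emptyset$, then $L^2_\bq b_j(W)=0$ for every $\bq$.
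\end{lemma}

\begin{proof}
Put $Q_v=1-P_v$ and $Q_\tau=\prod_{v\in\tau}Q_v$. Let $C'_j$ be the direct sum of the spaces $Q_\tau H$ over all pairs $(\tau,\gs)$ of disjoint sets with $\tau\cup\gs\in X$ and $|\gs|=j$. Give it the boundary
\[
(\tau,\gs,x)\longmapsto\sum_{v\in\gs}[\gs:v]\bigl((\tau,\gs-v,x)-(\tau+v,\gs-v,Q_vx)\bigr).
\]
The map sending $x\in P_\gs H$ to $(\emptyset,\gs,x)$ is a chain map $C\to C'$.

Filter $C'$ by $|\tau\cup\gs|$, and consider the graded piece with $\tau\cup\gs=\rho$. Split $H$ into joint eigenspaces of the $Q_v$, $v\in\rho$. The eigenspace on which $Q_v=1$ exactly for $v\in R$ contributes a complex indexed by the subsets of $R$. This is acyclic unless $R=\emptyset$. So the graded piece has homology $P_\rho H$ in degree $|\rho|$, and $C\to C'$ is a homology isomorphism.

Now filter $C'$ by $|\tau|$. The graded pieces are the augmented chain complexes of the links $\Lk\tau$, shifted by one and tensored with $Q_\tau H$. Hence $H_j(C)=H_j(C')=0$.
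\end{proof}

\subsection{Walls}\label{ss:walls}

Fix a vertex $v$, and let $W_{N(v)}$ be the subgroup generated by its neighbors. Call $w$ a \emph{gate for $v$} if $D(w)$ is disjoint from $N(v)+v$. Equivalently, $w$ is the shortest element of its coset modulo the centralizer $\langle v\rangle\times W_{N(v)}$ of $v$. In that case $\ell(yw)=\ell(y)+\ell(w)$ for all $y$ in the centralizer.

Let $w$ be a gate for $v$. Given an $m$-chain $g$ and an $(m+1)$-chain $f$, define two $m$-chains on the Davis complex of $W_{N(v)}$ by
\[
g^{v,w}(\rho,y)=g(\rho,yw),\qquad f^{v,w}(\rho,y)=[\rho+v:v]\,f(\rho+v,yw).
\]
The first is the restriction of $g$ to the near side of a wall. The second is the slice of $f$ by that wall.

The next lemma is proved by commuting the boundary with the projection onto a half-space. Commutators of this kind are the basis of Linnell's proof of the Atiyah Conjecture for free groups \cite{linnell}; see also \cite{msy}. It is important that the two gates are allowed to be different.

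\begin{lemma}\label{l:walls}
Let $f\in\ch_{m+1}(q)$ and $g\in\ch_m(q)$. For any two gates $w$ and $w'$ for the same vertex $v$,
\[
\langle f^{v,w},g^{v,w'}\rangle=0.
\]
\end{lemma}

\begin{proof}
We use only the equations
\begin{equation}\label{e:two}
(A-\sqrt qB)f=0,\qquad (A^*-\sqrt qB^*)g=0.
\end{equation}
They say that $q^{\ell/2}f$ is an ordinary locally finite cycle on $\Sigma$ and that $q^{-\ell/2}g$ is an ordinary cocycle. (Here $\ell$ is evaluated at the shortest vertex of a cube.)

Translate the cycle by $w^{-1}$, and multiply by $q^{-\ell/2}$. A translation changes $\ell$ by a bounded amount, so the result $f_1$ is a square summable solution of the first equation. The translation takes $(\rho+v,yw)$ to $(\rho+v,y)$. It matches their shortest vertices, and hence their orientations. Thus $f_1^{v,1}=q^{\ell(w)/2}f^{v,w}$. The same procedure applies to $g$ and $w'$. So it suffices to treat solutions of \eqref{e:two} with $w=w'=1$.

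Let $I$ be the orthogonal projection onto the span of the cubes whose top lies in the half-space $\{x\mid \ell(xv)<\ell(x)\}$. Since $A$ preserves tops, it commutes with $I$. The edges of $\Sigma$ with exactly one endpoint in this half-space are those from $y$ to $vy$, for $y\in W_{N(v)}$. Hence $(BI-IB)f$ is supported on the Davis complex of $W_{N(v)}$, where it equals $f^{v,1}$. By \eqref{e:two},
\[
0=\langle(A-\sqrt qB)If,g\rangle=-\sqrt q\,\langle(BI-IB)f,g\rangle=-\sqrt q\,\langle f^{v,1},g^{v,1}\rangle.\qedhere
\]
\end{proof}

\section{Random flag complexes}\label{s:flag}

From now on $G$ is distributed as $G(n,p)$, and \eqref{e:range} holds. The letters $c$ and $C$ denote positive constants. A quantity is \emph{negligible} if it is $O(n^{-\delta})$ for some $\delta>0$. The letter $\eta$ denotes a negligible quantity, which is nonnegative when it appears in an inequality. The values of $c$, $C$ and $\eta$ may change from one occurrence to the next. All constants, including $\delta$, depend only on $k$ and on the $\varepsilon$ implicit in \eqref{e:range}. They never depend on the weights. Note that $p$, $1/(np^k)$ and $np^{k+1}$ are negligible.

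Let $M_S$ be the adjacency matrix of the graph induced on $N(S)$, and let $J$ be the matrix of the same size with all entries $1$.

\begin{proposition}\label{p:random}
The following hold w.h.p.
\begin{enumerate}[\upshape(1)]
\item If $|S|=j\le k$, then $|N(S)|=(1+\eta)np^j$.
\item If $|S|=k+1$, then $|N(S)|\le C$. Hence $\omega\le C$.
\item If $|S|=j\le k-1$, then $\|M_S-pJ\|\le\eta\,np^{j+1}$.
\item $|X_{j+1}|=(1+\eta)\frac{np^j}{j+1}|X_j|$ for $j\le k$, and $\sum_{j\ge k+2}|X_j|\le\eta|X_{k+1}|$.
\item $\widetilde H_i(\Lk\tau;\rr)=0$ for all $i>k$ and all $\tau\in X$.
\end{enumerate}
\end{proposition}

\begin{proof}
The size of $N(S)$ is binomial with parameters $n-|S|$ and $p^{|S|}$. So (1) follows from Chernoff's inequality and a union bound. If $|S|=k+1$ and $C$ is an integer, then $|N(S)|\ge C$ has probability at most $(np^{k+1})^C$. This is $o(n^{-k-1})$ for large $C$, which gives (2).

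For (3), condition on $N(S)$ and put $s=|N(S)|$. The induced graph is distributed as $G(s,p)$. The matrix Bernstein inequality \cite[Thm.~1.4]{tropp} gives
\[
\Pr\bigl(\|M_S-\mathbb EM_S\|\ge x\bigr)\le2s\exp\Bigl(-\frac{x^2}{2sp+2x/3}\Bigr).
\]
By (1) we may assume $sp=(1+\eta)np^{j+1}$. Take $x=(sp)^{2/3}$, note that $\|\mathbb EM_S-pJ\|=p$, and sum over $S$.

The first part of (4) follows from (1) by double counting. It gives $|X_{k+1}|=(1+\eta)\mathbb E|X_{k+1}|$. Since $\mathbb E|X_{k+2}|\le np^{k+1}\mathbb E|X_{k+1}|$, the second part follows from Markov's inequality and (2).

Finally, w.h.p.\ no full subcomplex of $X$ has homology above degree $k$. This comes from the proof of \cite[Thm.~3.6]{k1}; see \cite[Remarks 2.3 and 3.4\,(b)]{dk}. Links in a flag complex are full subcomplexes, so (5) holds.
\end{proof}

The rest of the paper is deterministic. We assume that (1)--(5) hold and that $n$ is large.

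\begin{lemma}\label{l:zeros}
The function $\chi(q)$ has exactly $k+1$ positive zeros $r_1<\dots<r_{k+1}$. They are simple, and $r_j=(1+\eta)\,j/(np^{j-1})$.
\end{lemma}

\begin{proof}
Put $t=q/(1+q)$ and $a_j=|X_j|t^j$, so that $\chi=\sum(-1)^ja_j$. For $1\le j\le k+1$ we have $a_j/a_{j-1}=t/\theta_j$, where $\theta_j=(1+\eta)j/(np^{j-1})$. Each $\theta_j$ is negligible, and so is each ratio $\theta_j/\theta_{j+1}$. Also $\sum_{j\ge k+2}a_j\le\eta a_{k+1}$.

On the interval $\theta_j/2\le t\le2\theta_j$, we get
\[
(-1)^{j-1}\chi/a_{j-1}=1-t/\theta_j+e(t),
\]
where $e(t)$ is a sum of boundedly many negligible Laurent monomials of bounded degree. Thus $e(t)$ and $te'(t)$ are negligible. So there is exactly one zero in the interval. It is simple and lies at $(1+\eta)\theta_j$.

Outside these intervals, the terms other than the largest $a_j$ add up to at most $(\frac12+\eta)a_j$, so $\chi\ne0$.
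\end{proof}

The \emph{up-down walk} on $X_m$ adds to $\rho$ a uniformly random vertex $v\in N(\rho)$, and then deletes a uniformly random vertex of $\rho+v$. Write $\overline K$ for its action on measures.

\begin{lemma}\label{l:mixing}
Let $m\le k$. If $\mu$ is a probability measure on $X_m$ with $\|\overline K\mu-\mu\|_1$ negligible, then $\mu$ is at negligible $\ell^1$-distance from the uniform measure.
\end{lemma}

\begin{proof}
There is nothing to prove for $m=0$. Otherwise, consider the pure complex with facet set $X_{m+1}$, and weight each simplex by the number of facets containing it. We use a theorem of Alev and Lau \cite{al}, which refines one of Kaufman and Oppenheim \cite{ko}. Suppose that, for each simplex with at most $m-1$ vertices, the weighted walk on the $1$-skeleton of its link has second eigenvalue at most $\gamma$. Then the nontrivial eigenvalues of the up-down walk on $X_m$ lie in $[0,\,1-(1-\gamma)^m/(m+1)]$.

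By Proposition~\ref{p:random}\,(1), the edge weights in each such link are equal up to a factor $1+\eta$, and so are the degrees. By (3), we may therefore take $\gamma$ negligible. The walk is reversible. Its stationary measure is proportional to $|N(\rho)|$, so it is uniform up to a factor $1+\eta$.

Since $|X_m|\le n^m$, there is $s\le C\log n$ for which $\overline K^s\mu$ is within $1/n$ of the stationary measure. On the other hand, $\|\overline K^s\mu-\mu\|_1\le s\|\overline K\mu-\mu\|_1$, which is negligible.
\end{proof}

\section{Random graph products and random Coxeter groups}\label{s:random}

By Lemma~\ref{l:top} and Proposition~\ref{p:random}\,(5),
\begin{equation}\label{e:above}
L^2_\bq b_i(W)=0\qquad\text{for all } i>k+1\text{ and all }\bq.
\end{equation}
To study the remaining degrees, fix $m$ with $0\le m\le k$ and put
\[
d=np^m,\qquad\Delta=\max_{|S|=m+1}|N(S)|.
\]
Every $m$-element set has $(1+\eta)d$ common neighbors. The quantities $1/d$ and $\Delta/d$ are negligible.

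\subsection{The case where each weight is at least $1$}

This case can be handled by Garland's method \cite{garland}.

\begin{theorem}\label{t:finite}
Assume \eqref{e:range}. Then w.h.p., for every $\bq$ with all $q_v\ge1$, we have $L^2_\bq b_i(W)=0$ for $i\ne k+1$, and
\[
L^2_\bq b_{k+1}(W)=(-1)^{k+1}\sum_{\gs\in X}(-1)^{|\gs|}t_\gs>0.
\]
In particular, this computes $L^2b_*(\cg)$ for every choice of nontrivial finite groups $\Gamma_v$, with $t_v=1-1/|\Gamma_v|$.
\end{theorem}

\begin{proof}
Let $g=(g_\rho)$ be a harmonic element of degree $m\le k$ in the complex of \S\ref{ss:proj}. Its coboundary has components $\sum_{v\in\gs}[\gs:v]P_vg_{\gs-v}$.

For $\pi\in X_{m-1}$, define $g^\pi:N(\pi)\to H$ by $g^\pi(u)=[\pi+u:u]\,g_{\pi+u}$. (If $m=0$ there is no such $\pi$.) Since $g$ is a cycle, $Jg^\pi=0$. For adjacent $u,v\in N(\pi)$ we have
$\langle P_vg_{\pi+u},P_ug_{\pi+v}\rangle=\langle g_{\pi+u},g_{\pi+v}\rangle$.
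Expanding the squared norm of the coboundary therefore gives
\begin{equation}\label{e:garland}
\sum_{\rho\in X_m}\sum_{v\in N(\rho)}\|P_vg_\rho\|^2=\sum_{\pi\in X_{m-1}}\langle M_\pi g^\pi,g^\pi\rangle\le\eta d\,\|g\|^2,
\end{equation}
by Proposition~\ref{p:random}\,(3).

Now $t_v\ge\frac12$, and $(a-b)^2\ge\frac12b^2-a^2$. So for $x\in H$,
\begin{align*}
\|P_vx\|^2&=\sum_{w:\,v\notin D(w)}\bigl(\sqrt{1-t_v}\,x(vw)-\sqrt{t_v}\,x(w)\bigr)^2\\
&\ge\frac14\sum_{w:\,v\notin D(w)}x(w)^2-\sum_{w:\,v\in D(w)}x(w)^2.
\end{align*}
Each $w$ has at most $\omega$ descents. Hence the left side of \eqref{e:garland} is at least $(\frac14-\eta)d\|g\|^2$, and $g=0$.

Together with \eqref{e:above} and \eqref{e:euler}, this proves the formula. Since $2^{-|\gs|}\le t_\gs\le1$, Proposition~\ref{p:random}\,(4) shows that the simplices in $X_{k+1}$ dominate the sum. So the Betti number is positive.
\end{proof}

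\subsection{The case of a constant weight: estimates}

Now let all the weights be equal to an arbitrary $q>0$, and put
\[
\kappa=\frac{qd}{m+1}.
\]
Let $\Pi$ be the orthogonal projection onto the span of the $(m+1)$-cubes which are not far. Define
\[
T=d^{-1/2}\,\Pi B^*,\qquad E=(m+1)^{-1/2}A\Pi,\qquad U=ET.
\]
Thus $U$ acts on $m$-chains. By the last sentence of \S\ref{ss:davis}, $E$ is an isometry on the image of $\Pi$. By Cauchy--Schwarz, $\|T\|^2\le(1+\eta)(m+1)$. So $\|U\|\le C$.

\begin{lemma}\label{l:interference}
Let $\varphi$ be an $m$-chain.
\begin{enumerate}[\upshape(1)]
\item $\|(1-\Pi)B^*\varphi\|^2\le\eta d\|\varphi\|^2$.
\item If $\varphi$ is supported on far cubes, then
\[
\sum_{(\gs,w)}\Bigl|\,(B^*\varphi)(\gs,w)^2-\sum_{v\in\gs}\varphi(\gs-v,w)^2\Bigr|\le\eta d\|\varphi\|^2,
\]
and $\|B^*\varphi\|^2=(1+\eta)d\|\varphi\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given an $m$-cube $(\rho,w)$, call $v\in N(\rho)$ \emph{exceptional} if it is adjacent to some $u\in D(w)$. Since $u\notin\rho$ and $v\in N(\rho+u)$, there are at most $\omega\Delta$ exceptional vertices.

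If $(\rho+v,w)$ is far, then $v$ is exceptional. By Cauchy--Schwarz, the left side of (1) is at most $(m+1)\omega\Delta\|\varphi\|^2$.

The sum in (2) is at most $\sum|\varphi(\rho,w)\varphi(\rho',w)|$, taken over ordered pairs of distinct near faces of a common cube. If $(\rho',w)$ is far, then the vertex of $\rho'\setminus\rho$ is exceptional for $(\rho,w)$. So each $(\rho,w)$ has at most $m\omega\Delta$ partners in the support of $\varphi$, and the sum is at most $m\omega\Delta\|\varphi\|^2$. The last assertion follows, because $(\rho,w)$ is a near face of $|N(\rho)\setminus D(w)|=(1+\eta)d$ cubes.
\end{proof}

Write $x\approx y$ if $\|x-y\|$ is negligible. Call an $m$-chain $\varphi$ \emph{almost fixed} if it has norm $1$, is supported on far cubes, and satisfies $U\varphi\approx\varphi$.

The next proposition compares the two sides of \eqref{e:harmonic}. Parts (1) and (2) are similar in spirit to the radial estimates of Donnelly and Xavier \cite{dx} on negatively curved manifolds.

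\begin{proposition}\label{p:estimates}\hfil
\begin{enumerate}[\upshape(1)]
\item If $\ch_{m+1}(q)\ne0$, then $\kappa\ge1-\eta$.
\item If $\ch_m(q)\ne0$, then $\kappa\le1+\eta$.
\item Suppose that $f\in\ch_{m+1}(q)$ and $g\in\ch_m(q)$ both have norm $1$. Then there are almost fixed chains $\varphi$ and $\psi$ with $f\approx d^{-1/2}B^*\varphi$ and $g\approx\psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume $\kappa\le2$. Let $f\in\ch_{m+1}(q)$ have norm $1$. Then
\[
\|A^*f\|^2=q\|B^*f\|^2\le q(m+2)\Delta\le\eta.
\]
The top of an $(m+1)$-cube has at least $m+1$ descents, so \eqref{e:A} gives $\|Af\|^2\ge m+1-\eta$. Since $Af$ is supported on far cubes, Lemma~\ref{l:interference}\,(2) gives
\[
\|Af\|^2=\sqrt q\,\langle f,B^*Af\rangle\le(1+\eta)\sqrt{qd}\,\|Af\|.
\]
Therefore
\begin{equation}\label{e:squeeze}
m+1-\eta\le\|Af\|^2\le(1+\eta)(m+1)\kappa.
\end{equation}

(2) We may assume $\kappa\ge\frac12$. Let $g\in\ch_m(q)$ have norm $1$. For each $(m-1)$-cube $(\pi,w)$, define a function on $N(\pi)$ by $g_{\pi,w}(u)=[\pi+u:u]\,g(\pi+u,w)$, with value $0$ when $u\in D(w)$. The sum of its values is $(Bg)(\pi,w)$. Expanding the square and using Proposition~\ref{p:random}\,(3), we get
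\begin{align*}
\|B^*g\|^2&=\sum_{(\rho,w)}|N(\rho)\setminus D(w)|\,g(\rho,w)^2-\sum_{(\pi,w)}\langle M_\pi g_{\pi,w},g_{\pi,w}\rangle\\
&\ge(1-\eta)d-p\|Bg\|^2.
\end{align*}
Here $\|Bg\|^2=\|Ag\|^2/q\le\omega/q\le Cd$, and $p$ is negligible. By Lemma~\ref{l:interference}\,(1), it follows that $\|Tg\|\ge1-\eta$.

Applying $\Pi$ to the second equation of \eqref{e:harmonic} gives $E^*g=\sqrt\kappa\,Tg$. Hence
\begin{equation}\label{e:squeeze2}
(1-\eta)\sqrt\kappa\le\|E^*g\|\le1.
\end{equation}

(3) By (1) and (2), $\kappa=1+\eta$. So $\|Af\|^2=m+1+\eta$ by \eqref{e:squeeze}. Put $\varphi=Af/\|Af\|$. Then
\[
\langle f,d^{-1/2}B^*\varphi\rangle=\frac{\|Af\|}{\sqrt{qd}}=1+\eta
\qquad\text{and}\qquad\|d^{-1/2}B^*\varphi\|=1+\eta.
\]
Thus $f\approx d^{-1/2}B^*\varphi\approx T\varphi$. Applying $(m+1)^{-1/2}A$ yields $\varphi\approx U\varphi$.

The operator $EE^*$ is an orthogonal projection. So \eqref{e:squeeze2} gives
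\[
g\approx EE^*g=\sqrt\kappa\,Ug\approx Ug.
\]
Take $\psi=EE^*g/\|EE^*g\|$. It lies in the image of $A$, and $U\psi\approx Ug\approx\psi$.
\end{proof}

\subsection{The case of a constant weight: concentration}

It remains to show that the situation of Proposition~\ref{p:estimates}\,(3) does not occur. We first show that an almost fixed chain has a definite share of its mass on a very thin set of cubes.

Let $\car$ be the set of $m$-cubes $(\rho,w)$ for which one can write $w=u_{k+1}\cdots u_1w_0$, where
\begin{itemize}
\item $u_1,\dots,u_{k+1}$ are distinct elements of $N(\rho)$, and
\item $D(u_i\cdots u_1w_0)=\{u_i\}$ for $1\le i\le k+1$.
\end{itemize}
The $u_i$ are determined by $w$, since they are found by repeatedly removing the unique descent. Moreover, $\rho\subseteq N(\{u_1,\dots,u_{k+1}\})$. So Proposition~\ref{p:random}\,(2) gives
\begin{equation}\label{e:thin}
|\{\rho\mid(\rho,w)\in\car\}|\le C\qquad\text{for each }w\in W.
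\end{equation}

In what follows, ``almost all'' means all but a negligible proportion.

\begin{lemma}\label{l:mass}
If $\varphi$ is almost fixed, then for almost all $\rho\in X_m$,
\[
\sum_{w:\,(\rho,w)\in\car}\varphi(\rho,w)^2\ge\frac c{|X_m|}.
\]
\end{lemma}

\begin{proof}
Consider the following walk on $m$-cubes. From $(\rho,w)$, choose $v\in N(\rho)$ uniformly. The walk is killed if $v\in D(w)$ or if $(\rho+v,w)$ is far. Otherwise it moves to a uniformly chosen far face of $(\rho+v,w)$. By the count of exceptional vertices in Lemma~\ref{l:interference}, the probability of being killed in one step is negligible. Let $K$ denote the action of this walk on measures.

At a far face of an $(m+1)$-cube $(\gs,w)$ which is not far, the value of $(U\varphi)^2$ is
\[
\frac{(B^*\varphi)(\gs,w)^2}{(m+1)d}.
\]
At all other $m$-cubes it is $0$. Hence Lemma~\ref{l:interference}\,(2) gives $\|(U\varphi)^2-K(\varphi^2)\|_1\le\eta$. Since $U\varphi\approx\varphi$, the probability measure $\nu=\varphi^2$ satisfies
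\begin{equation}\label{e:stationary}
\|K\nu-\nu\|_1\le\eta.
\end{equation}
Let $\mu(\rho)=\sum_w\nu(\rho,w)$. Apart from the killing, the first coordinate of our walk is the up-down walk. So $\|\overline K\mu-\mu\|_1\le\eta$. By Lemma~\ref{l:mixing}, $\mu$ is at negligible distance from the uniform measure.

Now run the walk for $k+1$ steps from any cube $(\rho,w_0)$. Suppose that it is currently at $(\rho,w)$. With probability at least $1-\eta$, the chosen vertex $v$ is not exceptional, is not in $D(w)$, and has not been chosen before. Given this, the walk moves to $(\rho,vw)$ with probability $1/(m+1)$, and $D(vw)=\{v\}$ by \eqref{e:descent}. So with probability at least $c$ the walk ends in $\car$, with its first coordinate still equal to $\rho$. That is,
\[
\sum_{w:\,(\rho,w)\in\car}(K^{k+1}\nu)(\rho,w)\ge c\,\mu(\rho).
\]
By \eqref{e:stationary}, $\|K^{k+1}\nu-\nu\|_1\le\eta$. We may therefore replace $K^{k+1}\nu$ by $\nu$, and $\mu(\rho)$ by $1/|X_m|$, at the cost of errors whose sum over $\rho$ is negligible. Markov's inequality completes the proof.
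\end{proof}

\begin{proposition}\label{p:exact}
There is no $q>0$ for which $\ch_m(q)$ and $\ch_{m+1}(q)$ are both nonzero.
\end{proposition}

\begin{proof}
Suppose otherwise, and let $f,g,\varphi,\psi$ be as in Proposition~\ref{p:estimates}\,(3). Let $\Lambda$ be the set of pairs $(\rho,v)$ with $\rho\in X_m$ and $v\in N(\rho)$. Then $|\Lambda|=(1+\eta)d|X_m|$. For each such pair, put
\[
\Omega(\rho,v)=\{w\mid(\rho,w)\in\car\text{ and $w$ is a gate for $v$}\}.
\]
Define four functions on $\Lambda$, where each sum is over $w\in\Omega(\rho,v)$:
\begin{align*}
a(\rho,v)&=\sum g(\rho,w)^2,& b(\rho,v)&=\sum\bigl(\|g^{v,w}\|^2-g(\rho,w)^2\bigr),\\
a'(\rho,v)&=d\sum f(\rho+v,w)^2,& b'(\rho,v)&=d\sum\|f^{v,w}\|^2.
\end{align*}

\smallskip\noindent\emph{Step 1. For almost all pairs, both $a$ and $a'$ are at least $c/|X_m|$.}

If $(\rho,w)\in\car$, then $w$ has a single descent, which is not in $\rho$. So $w$ is a gate for all but at most $\Delta+1$ of the vertices $v\in N(\rho)$. Thus, if we restrict the sum in Lemma~\ref{l:mass} to $w\in\Omega(\rho,v)$, the total loss over $\Lambda$ is at most $\Delta+1\le\eta d$.

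Since $\|g^2-\psi^2\|_1\le\eta$, replacing $\psi(\rho,w)^2$ by $g(\rho,w)^2$ loses at most another $\eta d$ in total. Similarly, $f\approx d^{-1/2}B^*\varphi$ and Lemma~\ref{l:interference}\,(2) give
\[
\sum_{(\gs,w)}\Bigl|\,d\,f(\gs,w)^2-\sum_{u\in\gs}\varphi(\gs-u,w)^2\Bigr|\le\eta d.
\]
Each $\gs$ is of the form $\rho+v$ in $m+1$ ways. So replacing $\varphi(\rho,w)^2$ by $d\,f(\rho+v,w)^2$ also loses at most $\eta d$ in total.

In each case the average loss per pair is at most $\eta/|X_m|$. The claim follows from Lemma~\ref{l:mass}, applied to $\psi$ and to $\varphi$, and from Markov's inequality.

\smallskip\noindent\emph{Step 2. For almost all pairs, $b\le\eta/|X_m|$.}

Fix an $m$-cube $(\rho',x)$. We count the triples $(\rho,v,w)$ for which $g(\rho',x)^2$ appears in $\sum_\Lambda b$. For such a triple, $v\in N(\rho')$ and $x=yw$ with $y\in W_{N(v)}$.

If $y\ne1$, then a descent of $y$ is a descent of $x$ adjacent to $v$. So $v$ is exceptional for $(\rho',x)$, and there are at most $\omega\Delta$ choices for it. Given $v$, the element $w$ is determined, as the shortest element of $W_{N(v)}x$. By \eqref{e:thin}, there are then at most $C$ choices for $\rho$.

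If $y=1$, then $w=x$ and $\rho\ne\rho'$. There are at most $C$ choices for $\rho$, by \eqref{e:thin}. For each of them there are at most $\Delta$ choices for $v\in N(\rho\cup\rho')$.

Hence $\sum_\Lambda b\le C\Delta\le\eta d$, and Markov's inequality applies.

\smallskip\noindent\emph{Step 3. For at least half of the pairs, $b'\le C/|X_m|$.}

Suppose $f(\gs,x)^2$ appears in the term of $\sum_\Lambda b'$ indexed by $(\rho,v,w)$. Then $v\in\gs$, the element $w$ is determined by $v$ and $x$, and there are at most $C$ choices for $\rho$. So $\sum_\Lambda b'\le Cd$, and Markov's inequality applies again.

\smallskip
Choose a pair $(\rho,v)$ satisfying the conclusions of all three steps. Then $a,a'>0$, $b\le\eta a$ and $b'\le Ca'$. Comparing the sums term by term, we find gates $w$ and $w'$ for $v$ such that
\[
\alpha=|f(\rho+v,w)|\qquad\text{and}\qquad\beta=|g(\rho,w')|
\]
are nonzero and satisfy
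\[
\|f^{v,w}\|^2\le C\alpha^2,\qquad\|g^{v,w'}\|^2-\beta^2\le\eta\beta^2.
\]
In the inner product $\langle f^{v,w},g^{v,w'}\rangle$, the cube $(\rho,1)$ contributes $\pm\alpha\beta$. By Cauchy--Schwarz, the other cubes together contribute at most $\sqrt{C\eta}\,\alpha\beta$ in absolute value. So the inner product is nonzero. This contradicts Lemma~\ref{l:walls}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{t:main}
Fix $k\ge1$ and suppose $n^{-1/k}\ll p\ll n^{-1/(k+1)}$. Then the following hold w.h.p.
\begin{enumerate}[\upshape(1)]
\item The growth series $W(q)$ has exactly $k+1$ positive poles $r_1<\dots<r_{k+1}$. They are simple, and $r_j=(1+O(n^{-\delta}))\,j/(np^{j-1})$ for some $\delta>0$.
\item Put $r_0=0$ and $r_{k+2}=\infty$. If $0\le j\le k+1$ and $r_j<q<r_{j+1}$, then $L^2_qb_j(W)=(-1)^j/W(q)>0$, and $L^2_qb_i(W)=0$ for $i\ne j$.
\item If $q$ is one of $r_1,\dots,r_{k+1}$, then $L^2_qb_i(W)=0$ for all $i$.
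\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) is Lemma~\ref{l:zeros}. Suppose that $\ch_i(q)\ne0$. By \eqref{e:above} and Proposition~\ref{p:estimates}, we have $i\le k+1$ and
\begin{equation}\label{e:window}
(1-\eta)\,r_i\le q\le(1+\eta)\,r_{i+1}.
\end{equation}
The ratios $r_i/r_{i+1}$ are negligible. So, for a given $q$, any two degrees with nonzero cohomology are consecutive. By Proposition~\ref{p:exact}, there is at most one such degree. If it is $i$, then $L^2_qb_i(W)=(-1)^i\chi(q)$ by \eqref{e:euler}. In particular, there is no such degree when $\chi(q)=0$. This proves (3).

Now let $r_j<q<r_{j+1}$. Since $\chi(0)=1$ and the zeros are simple, $\chi(q)$ has sign $(-1)^j$. Hence there is a degree $i$ with nonzero cohomology, and $i\equiv j\pmod 2$. By \eqref{e:window}, $|i-j|\le1$. So $i=j$, which proves (2).
\end{proof}

\begin{remarks}
(a) Some restriction on $p$ is necessary. Take $p=\lambda/n$ with $\lambda>4$ constant, and take $q=1$. Then w.h.p.\ $G$ has an isolated vertex, so $W$ is the free product of $\zz/2$ with an infinite group, and $L^2b_1(W)>0$. But $\chi(1)=(\lambda/8-1/2+o(1))n$ is positive, so there is cohomology in an even degree as well.

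(b) A graph product $\cg$ of finite groups is residually finite and virtually of type F. So Theorem~\ref{t:finite} can be combined with L\"uck's approximation theorem \cite{luck}. W.h.p., along every descending chain of finite index normal subgroups of $\cg$ with trivial intersection, the rational Betti number in degree $k+1$ grows linearly in the index, and all the others grow sublinearly.

(c) Randomness was used only to prove Proposition~\ref{p:random}. Both theorems hold for all sufficiently large members of any sequence of graphs with those five properties, for $p$ as in \eqref{e:range}. We have not determined the cohomology when the weights are unequal and some of them are less than $1$.
\end{remarks}

\end{document}
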